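\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Conventions}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bE}{\overline{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
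\newcommand{\spin}{\mathrm{spin}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gr}{Gr}

\title[Non-abelian quotients of the mirror quintic]
{A Mirror Theorem for Non-abelian Quotients of the Mirror Quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the Fermat quintic, $\cW$ its mirror orbifold, and $S$ any group of even permutations of the coordinates. We prove that the $A$ model of $[\cW/S]$ is isomorphic to the $B$ model of $[M/S]$ in all moduli, including those of the twisted sectors. If $S$ contains a Klein four-group, the $B$ model must be twisted by the spin cover of $S$. This follows from a general theorem. If an orbifold with $c_1=0$ has a regular big quantum cohomology ring, then it is mirror to an isolated singularity, every finite group acting on the orbifold acts on the singularity, and the two quotients are again mirror, up to discrete torsion. The theorem applies to the maximal diagonal quotients of Fermat Calabi--Yau hypersurfaces of all dimensions and weights.
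\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Mirror Theorem for the mirror quintic}

Put
\[
 f_\psi=x_1^5+\dots+x_5^5-\psi\,x_1\cdots x_5,\qquad
 M_\psi=\{f_\psi=0\}\subset\PP^4,\qquad M=M_0 .
\]
The diagonal symmetries of $f_0$ of determinant one act on $M$ through a group $\bar G\cong(\ZZ/5)^3$, and $\cW=[M/\bar G]$ is the mirror of Greene and Plesser \cite{GP}.

Lee and Shoemaker \cite{LS} identified the Dubrovin connection of $\cW$ with the Gauss--Manin connection of the quintic along one of the $101$ directions of moduli. The other directions have since been treated, using the fact that $\bar G$ lies in a torus; see Iritani \cite{Ir}. The result closest to ours is that of Iritani, Milanov, Ruan and Shen \cite{IMRS}. They identify the big quantum cohomology of a Fermat Calabi--Yau hypersurface modulo \emph{all its diagonal symmetries} with the Saito theory of a singularity.

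\subsection{Non-abelian quotients}

The Fermat polynomial is also invariant under permutations. Stapledon \cite{St} and Takahashi (see \cite{EG1}) proposed mirror pairs which use them. For a subgroup $S\subset A_5$ the proposed pair is
\[
 \cW_S:=[M/(\bar G\rtimes S)]\qquad\text{and}\qquad [M/S].
\]
The evidence concerns Euler characteristics, Hodge numbers and state spaces \cite{Yu, EG1, EG2, PWW, BI}. It also shows that the proposal cannot hold for every $S$. Ebeling and Gusein-Zade \cite{EG1} observed that the Hodge numbers match only under a parity condition. For $S\subset A_5$ this condition says that $S$ contains no Klein four-group.

To our knowledge, no theorem matches curve counts with periods in all moduli of such a pair when $S$ is non-abelian. Each permutation of order two or three brings new parameters. On the $A$ side they are twisted classes, and for some of them the convexity needed for quantum Lefschetz fails. On the $B$ side they smooth the curves of singularities of $M/S$, and are not obtained by varying the quintic polynomial. The known mirror theorems for orbifold Saito theory, such as \cite{Tu2, Bas}, concern diagonal groups.

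Let $c_\spin\in H^2(A_5,\CC^*)$ be the class of the binary icosahedral cover. Its restriction to $S$ vanishes exactly when the parity condition holds.

\begin{theorem}[$=$ Theorem~\ref{t:quintic}]\label{t:0.1}
For every subgroup $S\subset A_5$, the Dubrovin connection of $\cW_S$ on $H^{even}_{CR}(\cW_S)$, over all of $H^2_{CR}(\cW_S)$, is isomorphic under a mirror map to the $B$ model of $[M_\psi/S]$ with discrete torsion $c_\spin$, over its whole deformation space. Here $\psi$ is a Puiseux series in the Novikov variable with a pole at the large radius limit.

If $S$ contains no Klein four-group, this $B$ model is the variation of Hodge structure on $H^3$ of the Kuranishi family of a crepant resolution of $M_\psi/S$.
\end{theorem}

Thus the proposal holds at the level of Gromov--Witten invariants whenever the Hodge numbers permit, and discrete torsion repairs it in the remaining cases.

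\subsection{Mirror symmetry and finite quotients}

Theorem~\ref{t:0.1} comes from a statement which involves neither toric geometry nor a given mirror.

\begin{theorem}[$=$ Theorem~\ref{t:main}]\label{t:0.2}
Let $\cX$ be a projective orbifold with $c_1(\cX)=0$ rationally, whose big quantum cohomology is a regular local ring. Let a finite group $\Gamma$ act effectively on $\cX$. Then there are a $\Gamma$-invariant weighted homogeneous isolated singularity $f$ and a class $c\in H^2(\Gamma,\CC^*)$ such that, for every subgroup $K\subset\Gamma$, the big Dubrovin connection of $[\cX/K]$ is isomorphic to the $B$ model of the Landau--Ginzburg orbifold $(f,K,c)$.
\end{theorem}

We verify the hypothesis for the maximal diagonal quotient of every Fermat Calabi--Yau hypersurface, and we determine $c$ there (Theorem~\ref{t:fermat}). The only enumerative input is that two points lie on one line.

The proof has three steps. Regularity says that the spectrum $\Lambda$ of quantum cohomology is a smooth Lagrangian, and a graded connection of multiplicity one along such a Lagrangian is unique. Next, the sector twisted by $g\in\Gamma$ is forced to have multiplicity one along the fixed locus $\Lambda^g$, so it too is unique. Finally, the quotient theory is semisimple at a general invariant parameter, and this determines its dependence on the twisted parameters.

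Several of these ideas have precedents. Hertling \cite{He} characterized the $F$-manifolds of singularities by smoothness of $\Lambda$, and regularity of quantum cohomology was used in \cite{CMPS}. Our normal form is a formal version of the uniqueness of simple microdifferential systems \cite{SKK}. Turaev \cite{Tur} classified semisimple crossed algebras by $2$-cocycles. The last step is a variant of semisimple reconstruction \cite{Te} at points where canonical coordinates coincide, as in \cite{CDG}. The spin cocycle of a permutation orbifold appears in \cite{Di}.

Our isomorphisms are formal, over the Novikov field, and we do not compare integral structures. We treat the same direction of mirror symmetry as \cite{LS}. The opposite direction, from the $A$ model of $[M/S]$ to the $B$ model of $\cW_S$, is not proved here.

\subsection{Outline of the paper}

Section~\ref{s:1} sets up the connections and the structure carried by twisted sectors. Sections~\ref{s:2} and~\ref{s:3} concern the $A$ model: the first derives the consequences of regularity, and the second proves regularity for Fermat quotients. Section~\ref{s:4} describes the $B$ model. Section~\ref{s:5} contains the reconstruction theorem for twisted sectors, and Section~\ref{s:6} deduces the mirror theorems.

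\section{Quantum orbifold cohomology and group actions}\label{s:1}

\begin{conventions}
An \emph{orbifold} is a connected smooth Deligne--Mumford stack over $\CC$ with projective coarse space and trivial generic stabilizer. Coefficients lie in the algebraically closed field $\KK=\bigcup_m\CC((q^{1/m}))$, which is abstractly isomorphic to $\CC$. The degree of a class is \emph{half} its real Chen--Ruan degree, so $H^2_{CR}$ has degree one. The word ``even'' refers to the topological degree on the inertia stack, before the age shift.
\end{conventions}

\subsection{Variations}\label{s:1.1}

We use a graded form of Barannikov's semi-infinite variations of Hodge structure \cite{Bar}. A \emph{base} is a formal scheme $\sM=\Spf\KK[[t_a]]$ whose finitely many coordinates have rational degrees. Put $\deg z=1$. A \emph{variation} over $\sM$ is a free $\sO(\sM)[[z]]$-module $E$ with a finite homogeneous basis and a flat connection $\nabla$ of degree zero, such that each $z\nabla_v$ preserves $E$. Let $\Gr$ be the operator which multiplies a homogeneous element by its degree. The operators $z\nabla_v$ induce commuting endomorphisms $C_v$ of $\bE:=E/zE$.

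We call $E$ \emph{miniversal} if $v\mapsto C_v\one$ is an isomorphism $T\sM\to\bE$ for some homogeneous $\one\in\bE$. Then $\bE$ is a commutative algebra with unit $\one$, in which $C_v$ is multiplication by $C_v\one$. A \emph{polarization} is a perfect, flat, homogeneous pairing, sesquilinear for $z\mapsto-z$. An isomorphism between variations over different bases includes a graded isomorphism of the bases, the \emph{mirror map}.

Let $\sN=\{s=0\}\subset\sM$, where $s$ denotes some of the coordinates, possibly none. Let $\FF$ be an algebraic closure of the fraction field of $\sO(\sN)$. The coordinate derivations extend to $\FF$, with field of constants $\KK$. So $\nabla$ and $\Gr$ extend to $\widehat E:=E\otimes\FF[[s,z]]$.

\begin{lemma}\label{l:split}
(i) Suppose that $\widehat E/z\widehat E$ is a direct sum of lines on which $C$ acts by one-forms that are distinct at $s=0$. Then this decomposition lifts uniquely to a decomposition of $\widehat E$ into $\nabla$-stable lines, and these are $\Gr$-stable.

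(ii) A horizontal map between lines with different one-forms is zero. A horizontal endomorphism of degree $\delta$ of a line is a constant multiple of $z^\delta$.
\end{lemma}

\begin{proof}
Choose a constant vector field $v$ for which $C_v$ has distinct eigenvalues at $s=0$. Solving order by order in $z$ gives a unique lift stable under $z\nabla_v$. An off-diagonal endomorphism commuting with $\nabla_v$ vanishes, since its lowest term in $z$ commutes with $C_v$. If $\pi$ is one of the projectors, this applies to $[\nabla_a,\pi]$ and then to $[\Gr,\pi]$. This proves (i). The first part of (ii) again follows from the lowest term in $z$. For the second, a horizontal function lies in $\KK[[z]]$.
\end{proof}

The next lemma allows us to ignore polarizations until the end.

\begin{lemma}\label{l:pairing}
Let $E$ be miniversal, with $\bE$ local and generically semisimple over $\sM$. Then any two polarizations of $E$ are proportional.
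\end{lemma}

\begin{proof}
They differ by a homogeneous horizontal automorphism. By Lemma~\ref{l:split} with $\sN=\sM$, it is diagonalizable with eigenvalues in $\KK$. Its eigenspaces decompose $\bE$ as a module over itself. Since $\bE$ is local, there is only one eigenspace.
\end{proof}

\subsection{The $A$ model}

Let $\cX$ be an orbifold with $c_1(\cX)=0$ in rational cohomology. Choose a homogeneous basis $T_0=\one,T_1,\dots,T_{\mu-1}$ of $H=H^{even}_{CR}(\cX;\KK)$. Let $\sM$ be the formal neighborhood of $0\in H$, with dual coordinates $t_a$ of degree $1-\deg T_a$. We weight a curve class $\beta$ by $q^{\omega\cdot\beta}$, where $\omega$ is a rational ample class, invariant under the finite group considered. The big quantum product $*$ of \cite{AGV} then gives a polarized miniversal variation
\[
 A(\cX)=H\otimes\sO(\sM)[[z]],\qquad \nabla_a=\partial_a+z^{-1}T_a* .
\]
The sign of $z$ is opposite to that in \cite{LS}. The algebra $QH(\cX)=H\otimes\sO(\sM)$ is a complete local ring of dimension $\mu$. We call $\cX$ \emph{quantum regular} if this ring is regular.

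\subsection{Twisted sectors}

Let $\Gamma$ be a finite group. The following definition lists the properties shared by the two sides of the mirror theorem.

\begin{definition}\label{d:system}
A \emph{$\Gamma$-system} $E$ consists of
\begin{itemize}
\item a base $\sM$ with a graded linear action of $\Gamma$;
\item variations $E_g$ over the fixed loci $\sM^g$, with an action of $\Gamma$ by isomorphisms $k\colon E_g\to E_{kgk^{-1}}$, where $E_1$ is miniversal with an invariant unit $\one$ of degree zero;
\item products $\bE_g\otimes\bE_h\to\bE_{gh}$ over $\sM^g\cap\sM^h$;
\item for each subgroup $K$, a miniversal variation $E[K]$ over a base containing $\sM^K$ as a coordinate subspace.
\end{itemize}
We require the following.
\begin{enumerate}
\item[(S1)] $R_K:=\bigoplus_{g\in K}\bE_g|_{\sM^K}$ is an associative algebra with unit $\one$, on which $K$ acts by automorphisms, and $ab=g(b)a$ for $a\in\bE_g$.
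\item[(S2)] For $v$ tangent to $\sM^g$, the operator $C_v$ on $\bE_g$ is multiplication by $C_v\one$.
\item[(S3)] The product $\bE_g\otimes\bE_{g^{-1}}\to\bE_1|_{\sM^g}$, followed by a suitable linear form, is a perfect pairing.
\item[(S4)] $E[K]|_{\sM^K}=\big(\bigoplus_{g\in K}E_g|_{\sM^K}\big)^K$ as variations, and the algebra of $E[K]$ restricts to $(R_K)^K$.
\end{enumerate}
\end{definition}

Suppose $\Gamma$ acts effectively on $\cX$. Let $I_g\cX$ be the stack of points $x$ with an isomorphism $x\to gx$, and let $H_g$ be its even cohomology, shifted by age. Then $H^{even}_{CR}([\cX/K])=(\bigoplus_{g\in K}H_g)^K$.

\begin{proposition}\label{p:Asystem}
There is a $\Gamma$-system with $E_g=H_g\otimes\sO(\sM^g)[[z]]$ and $E[K]=A([\cX/K])$.
\end{proposition}

\begin{proof}
This is the construction of \cite{FG, JKK}, with all curve classes included. The module $E_g$ is a direct summand of $A([\cX/\langle g\rangle])$ over $\sM^g$, which gives its connection.

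Given $g_1\cdots g_m=1$ in $K$, fix a pointed $K$-cover of $\PP^1$ with monodromies $g_i$. Consider genus zero stable maps to $[\cX/K]$ with these $m$ markings and $l$ further markings whose monodromy in $K$ is trivial. Forgetting the latter gives a morphism to the stack of admissible $K$-covers. Pull the virtual class back to the fiber over the fixed cover. There the first $m$ evaluations lift to the $I_{g_i}\cX$. Insert $a_i\in H_{g_i}$ and $l$ copies of $\tau\in\sM^K$, divide by $l!$, and sum over $l$ and the curve class.

The resulting multilinear forms do not change when the cover moves in a connected family. Nor do they change when $K$ is enlarged, since $[\cX/K]\to[\cX/\Gamma]$ is \'etale. The forms with $m=3$ and the Poincar\'e pairing define the products. Degenerating a four-pointed cover in two ways gives associativity, by the splitting property of the virtual class \cite{AGV}. Braiding two markings gives $ab=g(b)a$. Poincar\'e duality gives (S3). On invariant classes the forms are the Gromov--Witten invariants of $[\cX/K]$, up to the factor $|K|$ which also relates the pairings. This gives (S2) and (S4).
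\end{proof}

\section{Quantum regular orbifolds}\label{s:2}

In this section $\cX$ is quantum regular and $\Gamma$ acts effectively on it. Put $\Lambda=\Spf QH(\cX)$. It is finite and flat over $\sM$. Write $p_a\in\sO(\Lambda)$ for the class $T_a$. The functions $(t_a,p_a)$ embed $\Lambda$ in the cotangent bundle of $\sM$.

\subsection{A normal form}

\begin{lemma}\label{l:chart}
There is a graded $\Gamma$-invariant splitting $H=H_I\oplus H_J$, with $H_I$ in positive degrees, such that in an adapted basis
\begin{equation}\label{e:chart}
 \sO(\Lambda)=\KK[[x_i,t_j]]_{i\in I,\,j\in J},\qquad x_i:=p_i .
\end{equation}
The space $V=\Spec\KK[x_i]$ has an invariant nondegenerate quadratic form.
\end{lemma}

\begin{proof}
The ideal of $\Lambda$ is closed under Poisson brackets \cite{HMT}. Hence the tangent space $L\subset H\oplus H^*$ of $\Lambda$ is coisotropic. By regularity it has dimension $\mu$, so it is Lagrangian. Let $H_J$ be its projection to $H$, and $H_I$ a graded invariant complement. Then $L\cap H^*$ is the annihilator of $H_J$, which gives \eqref{e:chart}. Since $p_0=1$ on $\Lambda$, we have $T_0\in H_J$, so $H_I$ has positive degrees.

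Gromov--Witten invariants of rational classes are rational. We may therefore choose $H_I$ over the field $\bigcup_m\QQ((q^{1/m}))$. This field can be ordered, and we average a positive definite form.
\end{proof}

We call such a splitting a \emph{chart}. The group acts linearly on the coordinates \eqref{e:chart}. So for each subgroup $K$ the fixed locus $\Lambda^K$ is smooth, with the chart $H_I^K\oplus H_J^K$ over $\sM^K$. It is finite over $\sM^K$ and has the same dimension.

Say that a variation $E$ over $\sM^K$ is \emph{simple along $\Lambda^K$} if the $\sO(\sM^K)$-module $\bE$ is a free $\sO(\Lambda^K)$-module of rank one on which each $C_a$ acts as $p_a$.

\begin{lemma}[Normal form]\label{l:normal}
Any two variations simple along $\Lambda^K$ are related by a horizontal isomorphism which is homogeneous of some degree. It is unique up to a scalar.
\end{lemma}

\begin{proof}
We omit $K$ from the notation. Consider the operators
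\[
 y_i=z\nabla_i,\quad D_i=-t_i\quad(i\in I),\qquad
 y_j=t_j,\quad D_j=z\nabla_j\quad(j\in J).
\]
They satisfy $[y_a,y_b]=[D_a,D_b]=0$ and $[D_a,y_b]=z\delta_{ab}$. The $y_a$ are topologically nilpotent, so $E$ is a module over $\KK[[y,z]]$. It has no $z$-torsion, and $E/zE$ is free of rank one over $\KK[[y]]$. Hence $E=\KK[[y,z]]\,e$ is free on a homogeneous element $e$.

Write $D_ae=\alpha_ae$. As the $D_a$ commute, $\alpha_a=\partial\Phi/\partial y_a$ for a unique $\Phi(y,z)$ with $\Phi(0,z)=0$. This series has degree one. Put $\Phi_0=\Phi(y,0)$ and replace $e$ by $\exp(-(\Phi-\Phi_0)/z)\,e$. Then $e$ is still homogeneous, and
\begin{equation}\label{e:normal}
 D_a(ue)=\Big(z\frac{\partial u}{\partial y_a}+\frac{\partial\Phi_0}{\partial y_a}u\Big)e,
 \qquad u\in\KK[[y,z]].
\end{equation}
The partial derivatives of $\Phi_0$ are the functions $-t_i$ and $p_j$ on $\Lambda$. So $\Phi_0$ depends only on $\Lambda$ and the chart, and \eqref{e:normal} determines the variation. A generator satisfying \eqref{e:normal} is unique up to $\KK[[z]]^*$, and a homogeneous one is unique up to $\KK^*$.
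\end{proof}

\subsection{The mirror singularity}\label{s:2.2}

Apply this to $A(\cX)$ itself, and put
\begin{equation}\label{e:F}
 F(x,t)=\Phi_0(x,t_J)+\sum_{i\in I}t_ix_i,\qquad f(x)=F(x,0).
\end{equation}
The series $F$ has degree one, and it is invariant under every graded linear symmetry of $QH(\cX)$ preserving the chart. Since the $x_i$ have positive degrees, $F\in\KK[x][[t]]$. By construction
\begin{equation}\label{e:jac}
 \sO(\Lambda)=\KK[[x,t]]/(\partial F/\partial x_i),\qquad p_a=\partial F/\partial t_a .
\end{equation}
Thus $f$ is a weighted homogeneous polynomial with an isolated critical point, and $F$ is a miniversal unfolding of it.

\begin{lemma}\label{l:morse}
The map $\Lambda\to\sM$ is \'etale over the generic point of $\sM^\Gamma$, and $H_g\ne0$ for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
Let $P$ be the space of invariant polynomials on $V$ of ordinary degree at most $m$. For large $m$, interpolation and averaging show that $P$ surjects onto the $\Gamma_x$-invariant $2$-jets at every $x\in V$.

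Over the locus of points with stabilizer $K$, the pairs $(x,u)\in V\times P$ with $d(f+u)(x)=0$ form an affine bundle. Its total space is irreducible of dimension $\dim P$. The Hessian is nondegenerate on a nonempty open subset of it, because $V$ has an invariant nondegenerate quadratic form. Hence $f+u$ is a Morse function for general $u\in P$.

Over the completion of $P$ at $0$, the unfolding $f+u$ is induced from $F$ by a map to $\sM^\Gamma$. Indeed, one averages over $\Gamma$ at each order in the usual proof of versality. So the discriminant of $\Lambda\to\sM$ does not vanish identically on $\sM^\Gamma$.

As in \cite{HMT}, it follows that the inertia stack $I\cX$ has no odd cohomology. The quantum product of two odd classes has square zero, so it vanishes in the domain $QH(\cX)$, and the classes pair to zero. The Lefschetz number of $g$ on the coarse space of $I\cX$ is therefore its trace on $H$. This equals its trace on $QH(\cX)|_{\sM^g}$, which is the number of $g$-fixed points in the geometric generic fiber over $\sM^g$. That number is positive, since $\Lambda^g$ dominates $\sM^g$. So $g$ has a fixed point, and $I_g\cX$ is nonempty.
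\end{proof}

\section{$A$ model of the Fermat quotients}\label{s:3}

\subsection{The orbifold $\cQ$}

Let $n\ge3$, and let $a_1,\dots,a_n\ge2$ be integers with $\sum1/a_i=1$. Let $\cQ$ be the quotient of the weighted projective hypersurface $\{\sum x_i^{a_i}=0\}$ by its group of diagonal symmetries modulo weighted scalars. Setting $y_i=x_i^{a_i}$ presents $\cQ$ as the root stack of
\[
 \Pi=\{y_1+\dots+y_n=0\}\cong\PP^{n-2}
\]
along the hyperplanes $\Pi_i=\{y_i=0\}$, with orders $a_i$. In particular $c_1(\cQ)=0$. Take $\omega$ to be the hyperplane class of $\Pi$.

The sectors are indexed by $k=(k_i)$ with $0\le k_i<a_i$ and at least two entries zero. The sector $k$ has age $\sum k_i/a_i$ and coarse space $\bigcap_{k_i\ne0}\Pi_i$. The nonzero classes $\one_k\,\omega^l$ form a basis of $H$. Let $\rho_i$ be the class $\one_k$ for which $k$ is the $i$-th unit vector, and let $t_1,\dots,t_n$ be the coordinates dual to $\rho_1,\dots,\rho_n$. In the Chen--Ruan ring,
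\begin{equation}\label{e:CR}
 \prod_i\rho_i^{k_i}=\one_k,\qquad \rho_i^{a_i}=\omega/a_i,\qquad \prod_{l\ne i}\rho_l=0 .
\end{equation}

\begin{theorem}\label{t:regular}
The orbifold $\cQ$ is quantum regular. The span of the $\rho_i$ and the span of the other basis classes form a chart. The resulting polynomial $f(x_1,\dots,x_n)$ has weights $1/a_i$. It is invariant under the permutations preserving the $a_i$, and under $\{\zeta\in\prod\mu_{a_i}\mid\prod\zeta_i=1\}$.

If all $a_i=n$, then after a common rescaling of the $x_i$,
\[
 f=x_1^n+\dots+x_n^n-\psi\,x_1\cdots x_n,
\]
where $\psi\in\KK$ has a pole at $q=0$.
\end{theorem}

\begin{remark}
Regularity also follows from the mirror theorem of \cite{IMRS}. We give a direct proof, which keeps track of the symmetries.
\end{remark}

\subsection{Proof of Theorem~\ref{t:regular}}

The $i$-th root line bundle has degree $d/a_i$ on a curve of degree $d$. So a stable map with markings in the sectors $k^{(1)},\dots,k^{(m)}$ exists only if
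\begin{equation}\label{e:selection}
 k^{(1)}_i+\dots+k^{(m)}_i\equiv d\pmod{a_i}\qquad\text{for all }i .
\end{equation}
Let $\pt$ be the class of a general point of $\cQ$.

\begin{lemma}\label{l:line}
Let $r\ne i$, and let $\nu$ be the Chen--Ruan product $\prod_{l\ne i,r}\rho_l$. The degree one invariant $\langle\rho_j,\rho_r,\nu,\pt\rangle_{0,4,1}$ is zero for $j\ne i$ and positive for $j=i$.
\end{lemma}

\begin{proof}
The vanishing follows from \eqref{e:selection}. Let $j=i$. The coarse image must be the line $\ell$ through the general point and the vertex $\bigcap_{l\ne i,r}\Pi_l$. The four markings go to four distinct points of $\ell$, so no component is contracted. Since $\ell$ meets each $\Pi_l$ transversally, it lifts to a twisted map $u$ with the prescribed sectors, in finitely many ways.

It remains to see that $u$ is unobstructed. Let $T^{\log}$ be the logarithmic tangent bundle of $(\Pi,\sum\Pi_l)$. The map $u^*T^{\log}\to u^*T\cQ$ is injective with torsion cokernel, so it suffices to show $H^1(\ell,T^{\log})=0$. This follows from the exact sequence
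\[
 0\to T^{\log}\to\sO^{n-1}\xrightarrow{(y_1,\dots,y_{n-1})}\sO(1)\to0,
\]
because $y_1,\dots,y_{n-1}$ span $H^0(\ell,\sO(1))$.
\end{proof}

By \eqref{e:CR}, we can choose monomials $m_\alpha$ in the $\rho_i$ which form a basis of the Chen--Ruan ring. They remain a basis when evaluated with the quantum product at $t=0$. The last relation of \eqref{e:CR} then gives homogeneous polynomials of positive degree
\[
 P_i=\prod_{l\ne i}\rho_l-\sum_\alpha b_{i\alpha}m_\alpha,\qquad b_{i\alpha}\in q\,\QQ[[q]],
\]
which vanish at $t=0$. Now evaluate $P_i$ with the big quantum product, and put $c_{ij}=\partial_{t_j}(P_i,\pt)|_{t=0}$ for $1\le j\le n$.

Consider a monomial $\rho_r*m$. At $t=0$, any multiple of $\rho_r$ has positive degree and pairs to zero with $\pt$. Hence
\[
 \partial_{t_j}(\rho_r*m,\pt)\big|_{t=0}
 =\sum_dq^d\,\big\langle\rho_j,\rho_r,m|_{t=0},\pt\big\rangle_{0,4,d}.
\]
The term $d=0$ vanishes, since a general point has trivial stabilizer. So the terms $b_{i\alpha}m_\alpha$ contribute $O(q^2)$ to $c_{ij}$. By Lemma~\ref{l:line}, $c_{ij}=N_i\delta_{ij}\,q+O(q^2)$ with $N_i>0$. The matrix $(c_{ij})$ is therefore invertible over $\KK$.

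The maximal ideal $\mathfrak n$ of $QH(\cQ)$ is generated by the $\rho_i$ and all the coordinates. Let $t_J$ denote the coordinates other than $t_1,\dots,t_n$. Modulo $(\rho,t_J)+\mathfrak n^2$ we have
\[
 0\equiv P_i\equiv\sum_{j=1}^nc_{ij}t_j .
\]
By Nakayama's lemma, $\mathfrak n=(\rho,t_J)$. These are $\mu$ generators, so the ring is regular and \eqref{e:chart} holds.

The permutations preserve this chart and the form $\sum x_i^2$. Let $\zeta$ act on the sector $k$ by $\prod\zeta_i^{k_i}$. If $\prod\zeta_i=1$, this preserves the pairing and, by \eqref{e:selection}, all invariants. So $f$ has the stated symmetries.

If all $a_i=n$, the symmetries force $f=\alpha\sum x_i^n+\beta\prod x_i$. Here $\alpha\ne0$, since the critical point is isolated. By \eqref{e:jac},
\[
 n\alpha\,\rho_i^{n-1}+\beta\prod_{l\ne i}\rho_l=0
\]
in the quantum ring at $t=0$. The first product is nonzero modulo $q$ and the second is $O(q)$. So $\psi=-\beta/\alpha$ has a pole. \qed

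\section{$B$ model of a Landau--Ginzburg orbifold}\label{s:4}

\subsection{Matrix factorizations and their periods}

Let $f$ be a polynomial of weighted degree one on $V$ with an isolated critical point. Let $\Gamma$ act linearly on $V$, preserving $f$, the weights and a nondegenerate quadratic form. Assume that $\Gamma$ acts \emph{with determinant one}. Then each $V^g$ has even codimension.

Let $\cA$ be the $\ZZ/2$-graded dg algebra of endomorphisms of the Koszul factorization
\[
 \delta=\sum_i\Big(x_i\theta_i^*+\deg(x_i)\frac{\partial f}{\partial x_i}\theta_i\Big),\qquad\delta^2=f,
\]
where $\theta_i,\theta_i^*$ are dual odd Clifford generators. The group $\Gamma$ acts on $\cA$. There is also a rational grading in which $\delta$ has degree $1/2$. For a normalized $2$-cocycle $c$ with values in $\KK^*$, let $\cA\rtimes_cK$ be the twisted crossed product. We use the following results.

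\begin{theorem}[\cite{Dy}, \cite{PV}]\label{t:MF}
The algebra $\cA$ is smooth, proper and Calabi--Yau, and it is the endomorphism algebra of a generator of the category of matrix factorizations of $f$. Multiplication by functions gives $HH^*(\cA)=\Jac(f)$. Equivariantly for $\Gamma$,
\[
 HH_*(\cA,\cA g)=\Jac(f|_{V^g})\otimes\det(V^g)^*,
\]
placed in parity $\dim V^g$. This formula holds for every linear symmetry $g$ of $f$ of finite order which preserves the weights.
\end{theorem}

By the Calabi--Yau property, cap product with a generator of $HH_*(\cA)$ identifies $HH^*(\cA,\cA g)$ with $HH_*(\cA,\cA g)$. We also have the usual decomposition
\begin{equation}\label{e:HH}
 HH^*(\cA\rtimes_cK)=\Big(\bigoplus_{g\in K}HH^*(\cA,\cA g)\Big)^K,
\end{equation}
and similarly for homology, compatibly with cup and cap products. Before taking invariants, the right side is an algebra satisfying $ab=g(b)a$; see \cite{Shk}. The cocycle multiplies the product of the sectors $g,h$ by $c(g,h)$, and changes the conjugation action accordingly.

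Thus $HH^*(\cA\rtimes_cK)$ is even, and $HH_*(\cA\rtimes_cK)$ lies in a single parity. The curved $A_\infty$ deformations of $\cA\rtimes_cK$ are therefore unobstructed, and there is a homogeneous miniversal deformation. For the same reason the Hochschild and negative cyclic groups of any formal deformation are free and commute with base change.

\begin{definition}
The \emph{$B$ model} $B(f,K,c)$ is the negative cyclic homology of the miniversal deformation of $\cA\rtimes_cK$, with Getzler's connection and the higher residue pairing. We shift the grading so that the volume form has degree zero.
\end{definition}

This is the categorical Saito theory of Tu \cite[\S2]{Tu2}; see also \cite{Ge, Sh, GS}. It is a polarized miniversal variation. For a suitable sign of $z$, the operator $C_v$ is cap product with the Kodaira--Spencer class of $v$. For $K=1$ it is Saito's theory of $f$ \cite{Tu1}.

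\subsection{The twisted sectors}

Let $F$ be an invariant miniversal unfolding of $f$ of degree one, over a base $\sM$. Define $\Lambda$ and $p_a$ by \eqref{e:jac}.

\begin{proposition}\label{p:Bsystem}
The variation $B(f,1,1)$ has base $\sM$. Its reduction modulo $z$ is free of rank one over $\sO(\Lambda)$, and $C_a$ acts as $p_a$.

For each invariant generator $\one$ of degree zero of this module, and each $c$, there is a $\Gamma$-system $E^c$ with unit $\one$ and $E^c[K]=B(f,K,c)$. The variations $E^c_g$ are nonzero and independent of $c$. The products are those for the trivial cocycle multiplied by $c(g,h)$.
\end{proposition}

\begin{proof}
Deforming the potential to $F$ deforms $\cA$ to the curved algebra $\cA_F$ with central curvature $F-f$. Its Kodaira--Spencer map is $v\mapsto\partial_vF$, so it is miniversal. Central multiplication gives a ring map $\KK[x][[t]]\to HH^*(\cA_F)$, which is surjective by Nakayama's lemma. It kills $\partial F/\partial x_i$, the coboundary of the cochain formed from the derivation $\partial/\partial x_i$ and the element $\partial\delta/\partial x_i$. Comparing ranks gives $HH^*(\cA_F)=\sO(\Lambda)$. This proves the first statement.

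Over $\sM^K$, the cyclic complex of $\cA_F\rtimes_cK$ splits according to the conjugacy class of the product of the group elements in a chain. The connection respects the splitting. Let $E^c_g$ be the summand for $g$ when $K=\langle g\rangle$. Its reduction is $HH_*(\cA_F,\cA_Fg)$. It does not depend on $c$, because $c$ is a coboundary on a cyclic group. Conjugation defines the action of $\Gamma$. The inclusions $\langle g\rangle\subset K$ induce a horizontal map
\[
 \Big(\bigoplus_{g\in K}E^c_g|_{\sM^K}\Big)^K\longrightarrow HC^-_*(\cA_F\rtimes_cK),
\]
which is an isomorphism by the homological form of \eqref{e:HH}. The deformation $\cA_F\rtimes_cK$ has injective Kodaira--Spencer map. So it is the restriction of a miniversal deformation to a coordinate subspace.

Transport the cup product to the $\bE^c_g$ by cap product with $\one$. Then (S1), (S2) and (S4) are the properties of \eqref{e:HH} recalled above. For (S3), take $K=\langle g\rangle$. The polarization modulo $z$ is perfect. It has the form $(a,b)\mapsto(ab,\one)$, since the $C_v$ are self-adjoint. The characters of $K$ act on the crossed product and preserve this pairing, so it pairs the sector $g$ perfectly with the sector $g^{-1}$.
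\end{proof}

\section{Reconstruction of the twisted sectors}\label{s:5}

\subsection{Statement}

Throughout this section $E$ is the $\Gamma$-system of a quantum regular orbifold, given by Proposition~\ref{p:Asystem}. Let $E'$ be any $\Gamma$-system over the same base with all $E'_g\ne0$. Suppose given an equivariant isomorphism $\varphi_1\colon E_1\to E'_1$ preserving the units. We use it to identify the algebras $\bE_1$ and $\bE'_1$ with $\sO(\Lambda)$.

\begin{theorem}\label{t:rigid}
(i) There are isomorphisms of variations $\varphi_g\colon E_g\to E'_g$ and a normalized $2$-cocycle $c$ such that
\begin{equation}\label{e:cocycle}
 \varphi_{gh}(ab)=c(g,h)\,\varphi_g(a)\varphi_h(b),\qquad a\in\bE_g,\ b\in\bE_h .
\end{equation}

(ii) If isomorphisms $\varphi_g$ satisfy \eqref{e:cocycle} with $c=1$, then they are $\Gamma$-equivariant, and for every subgroup $K$ they extend to an isomorphism $E[K]\cong E'[K]$.
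\end{theorem}

\subsection{The sectors at a generic point}

The two lemmas here hold for both $E$ and $E'$, with the same proofs. For a subgroup $K$, let $\FF$ be an algebraic closure of the fraction field of $\sO(\sM^K)$, and let $\Sigma_K$ be the fiber of $\Lambda$ over it. By Lemma~\ref{l:morse},
\[
 \bE_1\otimes\FF=\bigoplus_{x\in\Sigma_K}\FF e_x
\]
with idempotents $e_x$, which are central in $R_K\otimes\FF$ by (S1). There are $K$-fixed points in $\Sigma_K$, and all of them lie over the generic point of the integral scheme $\Spec\sO(\Lambda^K)$.

\begin{lemma}\label{l:simple}
Each $E_g$ is simple along $\Lambda^g$. For $x\in\Sigma_K$, the block $e_x(R_K\otimes\FF)$ is a twisted group algebra of the stabilizer $K_x$, on which $K_x$ acts by conjugation.
\end{lemma}

\begin{proof}
For $a\in\bE_g$ and $b\in\bE_1$, (S1) gives $ba=ab=g(b)a$. So $\bE_g$ is a module over $\sO(\Lambda^g)$. In particular $e_x\bE_g=0$ unless $gx=x$. Since $\bE_g$ is free over $\sO(\sM^g)$, its depth is $\dim\sM^g=\dim\Lambda^g$. As $\Lambda^g$ is regular, $\bE_g$ is free over $\sO(\Lambda^g)$ by the Auslander--Buchsbaum formula.

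Let $g\in K_x$ and $0\ne a\in e_x\bE_g$, with scalars extended to $\FF$. By (S3) there is $b\in e_x\bE_{g^{-1}}$ with $ab=e_x$. Thus $a$ is invertible in the block. Every $a'\in e_x\bE_g$ equals $a(ba')$, which lies in $\FF a$. So the rank of $\bE_g$ is at most one, and it is one since $E_g\ne0$. With (S2), this shows that $E_g$ is simple. The action is by conjugation because $ab=g(b)a$.
\end{proof}

Consequently $(R_K\otimes\FF)^K$ is a product of centers of twisted group algebras, one for each orbit $O\subset\Sigma_K$. It is semisimple; let $\epsilon_\alpha$ be its primitive idempotents. Apply Lemma~\ref{l:split} to $E[K]$ along $\sN=\sM^K$, where miniversality ensures that the one-forms are distinct. Restricting to $s=0$ gives
\begin{equation}\label{e:lines}
 E[K]|_{\sM^K}\otimes\FF[[z]]=\bigoplus_\alpha L_\alpha,\qquad L_\alpha/zL_\alpha=\FF\epsilon_\alpha .
\end{equation}
The summand $(E_1|_{\sM^K})^K$ is itself miniversal over $\sM^K$. It splits in the same way into lines $L_O$ lifting the idempotents $e_O=\sum_{x\in O}e_x$. Each $\epsilon_\alpha$ occurs in exactly one $e_O$, and we then say that $\alpha$ belongs to $O$.

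\begin{lemma}\label{l:block}
If $\alpha$ belongs to $O$, the projection $\pi_\alpha\colon L_O\to L_\alpha$ is a horizontal isomorphism of degree zero. Modulo $z$ it sends $e_O$ to $\epsilon_\alpha$.
\end{lemma}

\begin{proof}
The projections of \eqref{e:lines} commute with $\nabla$ and $\Gr$, and modulo $z$ they are multiplication by the $\epsilon_\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:rigid}}

\subsubsection{Normalizing the isomorphisms}

By Lemmas~\ref{l:normal} and~\ref{l:simple}, there are horizontal isomorphisms $\varphi_g\colon E_g\to E'_g$, homogeneous of some degree and unique up to scalars. Modulo $z$ they are $\sO(\Lambda^g)$-linear.

Let $g$ have order $m$. Take $K=\langle g\rangle$ and a fixed point $x\in\Sigma_K$. Choose $u\in e_x\bE_g$ with $u^m=e_x$. The block is $\FF[u]/(u^m-e_x)$, and $K$ acts trivially on it. So $u=\sum\eta_\alpha\epsilon_\alpha$, where the $\eta_\alpha$ are the $m$-th roots of unity. These coefficients are \emph{constant}. By Lemma~\ref{l:block}, the map $\sum\eta_\alpha\pi_\alpha$ followed by projection to the sector $g$ is a horizontal map of degree zero
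\[
 \iota\colon L_{\{x\}}\to E_g\otimes\FF[[z]],\qquad e_x\mapsto u\pmod z .
\]
The one-forms of $\bE_g\otimes\FF$ are distinct, because the $g$-invariant functions on $\Sigma_K$ separate the fixed points. By Lemma~\ref{l:split}, $\iota$ is an isomorphism onto the line indexed by $x$.

Define $u'$ and $\iota'$ in the same way for $E'$. The maps $\varphi_g\iota$ and $\iota'\varphi_1$ differ by a homogeneous horizontal automorphism of a line, hence by a constant. So $\varphi_g$ has degree zero, and we may rescale it so that $\varphi_g(u)=u'$. Since $x$ lies over the generic point of $\Lambda^g$, it follows that
\begin{equation}\label{e:power}
 \varphi_g(a)^m=a^m\quad\text{on }\Lambda^g,\qquad\text{for all }a\in\bE_g .
\end{equation}

\subsubsection{The cocycle}

Take $K=\langle g,h\rangle$ and a $K$-fixed point $x\in\Sigma_K$. For $k\in K$ choose $u_k\in e_x\bE_k$ with $u_k^{\operatorname{ord}k}=e_x$. In this basis the structure constants of the block are roots of unity, as one sees by taking determinants in the regular representation. By \eqref{e:power}, the same holds for the basis $\varphi_k(u_k)$ of the block of $E'$. So \eqref{e:cocycle} holds at $x$ for some root of unity $c(g,h)$.

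It then holds on $\Lambda^K$, hence at every $K$-fixed point of $\Sigma_K$. Any other point is moved by $g$ or by $h$, and there both sides vanish. This proves \eqref{e:cocycle} over $\sM^K$. Associativity in the block of a $\Gamma$-fixed point of $\Sigma_\Gamma$ shows that $c$ is a cocycle. Part (i) follows.

\subsubsection{The invariant locus}

Now assume $c=1$. For $k\in\Gamma$, the maps $k\varphi_g$ and $\varphi_{kgk^{-1}}k$ differ by a scalar, by Lemma~\ref{l:normal}. On the block of a $\Gamma$-fixed point, $k$ acts in both systems by conjugation by any nonzero element of the sector $k$. So the scalar is one, and $\varphi$ is equivariant.

Fix $K$ and put $\sN=\sM^K$. By (S4), $\varphi$ identifies $E[K]|_\sN$ with $E'[K]|_\sN$, together with their algebras. We obtain two decompositions $\bigoplus L_\alpha=\bigoplus L'_\alpha$ as in \eqref{e:lines}, which agree modulo $z$. We claim that
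\begin{equation}\label{e:same}
 L_\alpha=L'_\alpha .
\end{equation}
For $\beta\ne\alpha$, the projection $L_\alpha\to L'_\beta$ is horizontal, of degree zero, and divisible by $z$. If $\alpha$ and $\beta$ belong to different orbits, their one-forms differ on $\sN$ and the projection is zero. If they belong to the same orbit $O$, both lines are isomorphic to $L_O$ by Lemma~\ref{l:block}. The projection is then a constant divisible by $z$, so it is again zero. This proves \eqref{e:same}.

\subsubsection{The twisted directions}

Let $T_a$ and $t_a$ now denote the standard basis and coordinates for $E[K]=A([\cX/K])$. They satisfy
\begin{equation}\label{e:frame}
 \nabla_a=\partial_a+z^{-1}C_a,\qquad C_a\text{ independent of }z,\qquad C_aT_0=T_a .
\end{equation}
We first put $E'[K]$ in the same form.

Let $s'$ be coordinates normal to $\sN$ on its base. Extend the basis $T$ of $E'[K]|_\sN$ in two ways: to a homogeneous basis $b$ of $E'[K]$, and by parallel transport in $s'$ to a basis $\sigma$ over $\sO(\sN)((z))[[s']]$. Write $b=\sigma P$, so that $P=1$ at $s'=0$. Order by order in $s'$ there is a unique factorization $P=P_-P_+$, where $P_+$ is regular at $z=0$ and $P_--1$ has only negative powers of $z$. Both factors are homogeneous and equal $1$ at $s'=0$.

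Consider the basis $\sigma P_-=bP_+^{-1}$ of $E'[K]$. The first expression shows that its connection matrix has only negative powers of $z$. The second shows that the pole is simple. So the connection is $d+z^{-1}C'$, with $C'$ independent of $z$. By flatness the vector valued form $C'T_0$ is closed. Its primitive gives coordinates, by miniversality, and they agree with the $t_a$ on $\sN$.

Use these coordinates to identify the two bases. We now have matrices $C_a$ and $C'_a$, both satisfying \eqref{e:frame}, and it remains to prove that they are equal.

Let $s$ be those coordinates $t_a$ which cut out $\sN$. Let $G=\sum_{k\ge0}G_kz^k$ be a matrix over $\FF[[s,z]]$ whose columns generate the lines of Lemma~\ref{l:split} for $E[K]$. Then $C_aG_0=G_0\Delta_a$ with $\Delta_a$ diagonal. The regular part of the connection on each line is a closed form, and we remove its $ds$ components by rescaling the column. This leaves $G|_{s=0}$ unchanged and gives
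\begin{equation}\label{e:recursion}
 \partial_sG_k=G_{k+1}\Delta_s-C_sG_{k+1},\qquad k\ge0,
\end{equation}
for each normal coordinate. Define $G'$ likewise. By \eqref{e:same} we may take $G'=G$ at $s=0$.

The entries of $G_0^{-1}T_0$ are units, and \eqref{e:frame} gives $\Delta_aG_0^{-1}T_0=G_0^{-1}T_a$. So $\Delta_a$ and $C_a$ are determined by $G_0$, through formulas which are the same for both connections. If $G\equiv G'$ modulo $(s)^m$, then \eqref{e:recursion} shows that $G\equiv G'$ modulo $(s)^{m+1}$. Hence $G=G'$ and $C=C'$. The theorem is proved. \qed

\section{Mirror Theorem for non-abelian quotients: $A(\cW/S)\equiv B(M/S)$}\label{s:6}

\subsection{Quotients of a quantum regular orbifold}

Let $\cX$ be quantum regular with an effective action of $\Gamma$. Let $V$, $f$ and $F$ be as in Section~\ref{s:2}. Since $V$ is orthogonal, the character $\det V$ takes values $\pm1$. Put
\[
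 (V^+,f^+)=(V\oplus\det V,\ f+w^2),
\]
where $w$ is the coordinate on $\det V$, of degree $1/2$. If $\det V$ is trivial, we may instead take $(V^+,f^+)=(V,f)$. In either case Section~\ref{s:4} applies to $f^+$.

\begin{theorem}\label{t:main}
There is a class $c\in H^2(\Gamma,\KK^*)=H^2(\Gamma,\CC^*)$ such that, for every subgroup $K\subset\Gamma$, there is an isomorphism of polarized variations
\[
 A([\cX/K])\cong B(f^+,K,c).
\]
For commuting elements $g,h\in\Gamma$,
\begin{equation}\label{e:commutator}
 c(h,g)/c(g,h)=\det\big(h|_{(V^+)^g}\big).
\end{equation}
\end{theorem}

\begin{proof}
Adding $w^2$ to $F$ does not change \eqref{e:jac}. By Proposition~\ref{p:Bsystem}, both $A(\cX)$ and $B(f^+,1,1)$ are simple along $\Lambda$, with generators of degree zero. Lemma~\ref{l:normal} gives an isomorphism $\varphi_1$. By uniqueness, $\Gamma$ transforms $\varphi_1$ by a character. At the closed point of $\Lambda$ the two fibers are spanned by the unit and by the volume form, both invariant. So $\varphi_1$ is equivariant.

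Take $\varphi_1(\one)$ as the unit in Proposition~\ref{p:Bsystem}. Theorem~\ref{t:rigid}(i), applied to the system with trivial cocycle, gives $c$ and maps $\varphi_g$. The same maps respect the products of the system $E^c$. Theorem~\ref{t:rigid}(ii) now gives the isomorphisms. The ring $QH([\cX/K])$ is local, and it is generically semisimple by Lemma~\ref{l:simple}. By Lemma~\ref{l:pairing}, each isomorphism respects the polarizations after a constant rescaling.

Finally, $H_g$ is a cyclic graded module over $\Jac(f)$. Its part of lowest degree is thus one-dimensional and generates it. This part is spanned by the fundamental class of the unique component of $I_g\cX$ of least age, which is fixed by $h$. On the $B$ side, Theorem~\ref{t:MF} shows that $h$ acts on the generator by $\det(h|_{(V^+)^g})^{-1}c(h,g)/c(g,h)$. Equivariance of $\varphi_g$ gives \eqref{e:commutator}.
\end{proof}

\subsection{Fermat hypersurfaces of all dimensions}

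Let $\cQ$ and $f$ be as in Theorem~\ref{t:regular}, and let $\Gamma$ be the group of all permutations preserving the exponents $a_i$. The representation $V\oplus\det V$ gives a map $\Gamma\to SO(n+1)$. Let $c_\spin\in H^2(\Gamma,\CC^*)$ be the class of the induced spin cover.

\begin{theorem}\label{t:fermat}
For every subgroup $S\subset\Gamma$,
\[
 A([\cQ/S])\cong B(f+w^2,S,c_\spin).
\]
\end{theorem}

\begin{proof}
We must identify the class in Theorem~\ref{t:main}. Let $g,h\in SO(n+1)$ commute. Decompose the space into invariant lines and planes of rotation. Let $r$ be the number of lines on which both $g$ and $h$ act by $-1$. The Clifford relations show that the lifts of $g$ and $h$ have commutator $(-1)^r$. This is also the determinant of $h$ on the complement of $(V^+)^g$, and hence on $(V^+)^g$.

By \eqref{e:commutator}, the class $c/c_\spin$ is therefore trivial on every abelian subgroup. By Bogomolov's theorem \cite{Bo}, such classes form the unramified Brauer group of the field $\CC(x_1,\dots,x_n)^\Gamma$. Since $\Gamma$ is a product of symmetric groups, this field is rational and the group is zero.
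\end{proof}

\subsection{The quintic}

Take $n=a_i=5$ and $S\subset A_5$, and let $\psi$ be given by Theorem~\ref{t:regular}. Here $c_\spin$ is the nonzero element of $H^2(A_5,\CC^*)=\ZZ/2$.

Let $\cD$ be the derived category of $c_\spin$-twisted $S$-equivariant coherent sheaves on $M_\psi$. The \emph{$B$ model of $[M_\psi/S]$ with discrete torsion $c_\spin$} is the odd negative cyclic homology of the miniversal $\ZZ$-graded deformation of $\cD$, whose tangent space is $HH^2(\cD)$. The \emph{$A$ model of $\cW_S$} is $A(\cW_S)$ restricted to $H^2_{CR}(\cW_S)$. We regard a variation of Hodge structure as a variation in our sense by taking the Rees module of its Hodge filtration.

\begin{theorem}\label{t:quintic}
The $A$ model of $\cW_S$ is isomorphic, as a polarized variation, to the $B$ model of $[M_\psi/S]$ with discrete torsion $c_\spin$.

If $S$ contains no Klein four-group, both are isomorphic to $H^3$ of the Kuranishi family of the crepant resolution $Y=S\text{-}\mathrm{Hilb}(M_\psi)$, with its Gauss--Manin connection, Hodge filtration and intersection form.
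\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:main} to $\cQ$ and $\Gamma=A_5$, with $V^+=V$. For $g=(12)(34)$ and $h=(13)(24)$, the right side of \eqref{e:commutator} is $-1$. So $c=c_\spin$, and
\begin{equation}\label{e:big}
 A([\cQ/S])\cong B(f_\psi,S,c_\spin).
\end{equation}
Given a variation, set all coordinates of nonzero degree to zero, and keep the summand generated by elements of integer degree. Call the result its \emph{Calabi--Yau part}. Since \eqref{e:big} is graded, it identifies the two Calabi--Yau parts. We determine each in turn.

\emph{The $A$ side.} The map $\cW_S\to[\cQ/S]$ is an \'etale $\mu_5$-cover, defined by the action on the holomorphic $3$-form. A sector of $[\cQ/S]$ has integer age exactly when its monodromy in $\mu_5$ is trivial. A genus zero stable map with all markings in such sectors lifts to the cover. So the Calabi--Yau part of $A([\cQ/S])$ is the $\mu_5$-invariant part of the $A$ model of $\cW_S$.

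We claim that $\mu_5$ acts trivially on $H^{even}_{CR}(\cW_S)$. Let $\gamma\in\bar G\rtimes S$ have permutation part $\sigma$, and let $Z$ be a component of $M^\gamma$. Then $Z$ is $M$, a curve or a point, so its even cohomology is spanned by powers of the hyperplane class. It suffices to find a diagonal symmetry of determinant different from $1$ which commutes with $\gamma$ and preserves $Z$.

If $\sigma=1$, then $Z$ is $M$ or lies in a coordinate hyperplane, and we rescale one coordinate. If $\sigma$ is a $5$-cycle, an eigenvector of $\gamma$ has all $x_i^5$ equal, so $M^\gamma$ is empty. Otherwise $\sigma$ has three cycles, of lengths prime to $5$. Then $\gamma$ has three blocks, each with simple eigenvalues. Multiplication of one block by a primitive fifth root of unity commutes with $\gamma$ and has determinant different from $1$. If the eigenspace containing $Z$ misses a block, we rescale that block. If it meets all three, then $Z$ is the whole of a plane section of $M$, and any block will do. This proves the claim.

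\emph{The $B$ side.} Let $J$ multiply every $x_i$ by $e^{2\pi\sqrt{-1}/5}$. On an element of $\cA$ of degree $d$ and parity $p$, it acts by $(-1)^pe^{2\pi\sqrt{-1}d}$. Put $\cB=\cA\rtimes_c(S\times\langle J\rangle)$. Twice the rational degree, shifted on the five idempotents of $\KK[J]$, makes $\cB$ a $\ZZ$-graded algebra. It is the endomorphism algebra of the standard generator of the category of graded, twisted $S$-equivariant matrix factorizations. Orlov's equivalence \cite{Or} between graded matrix factorizations of $f_\psi$ and $D^b(M_\psi)$ commutes with linear symmetries. Passing to equivariant objects for the spin cover \cite{El} identifies perfect $\cB$-modules with $\cD$.

Compute $HH_*(\cB)$ by Theorem~\ref{t:MF} and \eqref{e:HH}. The sectors $\sigma\in S$ are odd. For $J^k\ne1$, the fixed space of $\sigma J^k$ is zero unless $\sigma$ is a $5$-cycle, and then it is a line. A zero fixed space contributes only even classes. A line contributes nothing, because $\Jac(x^5)\,dx$ has no $J$-invariants. Hence
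\[
 HH_{odd}(\cB)=HH_*(\cA\rtimes_cS)^J,\qquad
 HH^{even}(\cB)=HH^*(\cA\rtimes_cS)^J .
\]
The $J$-invariant classes are those of integer degree, and $HH^2(\cB)$ is the part of degree one. Over the coordinates of degree zero, the miniversal deformation of $\cA\rtimes_cS$ commutes with $J$. It therefore induces a $\ZZ$-graded deformation of $\cB$, which is miniversal by the second equality. By the first, the odd negative cyclic homology of this deformation is the Calabi--Yau part of $B(f_\psi,S,c_\spin)$. This proves the first assertion.

\emph{The resolution.} If $S$ contains no Klein four-group, its Sylow $2$-subgroup is cyclic, so $c_\spin$ is trivial on $S$. By \cite{BKR}, $Y$ is a projective crepant resolution and $\cD\cong D^b(Y)$. Since $h^{1,0}(Y)=h^{2,0}(Y)=0$, we have $HH^2(Y)=H^1(Y,T_Y)$, and the Kuranishi family is the completion of a projective family over a smooth base. The standard generator is a sum of spherical objects, so it extends over the Kuranishi family. That family is thus a miniversal deformation of $\cD$. Finally, for a smooth projective family, negative cyclic homology with Getzler's connection and the higher residue pairing is de Rham cohomology with its Hodge filtration, Gauss--Manin connection and intersection form \cite{Tu3}. The odd cohomology of $Y$ is $H^3$, which completes the proof.
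\end{proof}

\begin{remark}
Theorem~\ref{t:MF} gives the number $h$ of parameters in Theorem~\ref{t:quintic}; the connections have rank $2h+2$. The invariant polynomial deformations are the $S$-invariant quintics in $\Jac(f_\psi)$. Each conjugacy class of elements $g$ of order two or three adds the quadrics on $V^g$ which are invariant under the centralizer.
\[
\begin{array}{|l|cccccc|ccc|}\hline
S&1&\ZZ/2&\ZZ/3&\ZZ/5&S_3&D_{10}&(\ZZ/2)^2&A_4&A_5\\ \hline
\text{polynomial}&101&53&37&21&21&13&29&13&5\\
\text{twisted}&0&6&12&0&12&6&12&16&10\\ \hline
h&101&59&49&21&33&19&41&29&15\\ \hline
\end{array}
\]
Without discrete torsion, the $B$ models in the last three columns would have $35$, $27$ and $13$ parameters. So the twist cannot be omitted.
\end{remark}

\end{document}
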